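\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Threshold for Uniqueness of Regular Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Szemer\'edi's regularity lemma summarizes a graph by the table of densities between the $k$ parts of a $\gamma$-regular partition. A graph has many such partitions, and one would like to know when they all give essentially the same table. Alon, Shapira and Stav proved that they do when $\gamma \leq 1/k^2$, and that they need not when $\gamma$ is of order $(\log k/k)^{1/3}$. We close this gap by showing that $(\log k/k)^{1/3}$ is the threshold. More precisely, for every $\gamma \geq k^{-3/8}$ we show that the largest possible edit distance between the tables of two $\gamma$-regular partitions of one graph into $k$ parts is, up to an absolute constant factor, $\min\{1,\sqrt{\gamma^3k/\log k}\}$.
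\end{abstract}

\section{Introduction}\label{sec:intro}

A typical application of Szemer\'edi's regularity lemma \cite{Sz} replaces a large graph by a small weighted graph, the reduced graph of a regular partition, and then argues about the latter; see \cite{KSim} for many examples. It is tempting to speak of {\em the} reduced graph, although the lemma says nothing about uniqueness. In this paper we determine how regular a partition has to be for this to be justified.

We start with the basic definitions. If $X,Y$ are disjoint sets of vertices of a graph $G$, their {\em density} $d(X,Y)$ is the number of edges between them divided by $|X||Y|$. The pair $(X,Y)$ is {\em $\gamma$-regular} if $|d(X',Y')-d(X,Y)| \leq \gamma$ whenever $X' \subseteq X$ and $Y' \subseteq Y$ satisfy $|X'| \geq \gamma|X|$ and $|Y'| \geq \gamma|Y|$. A {\em $\gamma$-regular partition of order $k$} is a partition of $V(G)$ into $k$ sets of the same size, called {\em clusters}, in which at most $\gamma\binom k2$ pairs of clusters fail to be $\gamma$-regular. Such a partition is also $\gamma'$-regular for every $\gamma' \geq \gamma$. All logarithms are in base $2$.

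Alon, Shapira and Stav \cite{ASS} compared regular partitions using the following notion.

\begin{definition}{\bf ($\epsilon$-isomorphic partitions)}\label{def:iso}
Two partitions $\cU=\{U_1,\ldots,U_k\}$ and $\cV=\{V_1,\ldots,V_k\}$ of $V(G)$ are {\em $\epsilon$-isomorphic} if there is a permutation $\sigma$ of $[k]$ such that
$|d(U_i,U_j)-d(V_{\sigma(i)},V_{\sigma(j)})| \leq \epsilon$ for all but at most $\epsilon\binom k2$ of the pairs $i<j$.
\end{definition}

If $\gamma$ is fixed and $k$ is large, two $\gamma$-regular partitions of the same graph can be far from isomorphic. The picture changes when $\gamma$ decreases with $k$. Regularity of this kind is what the strong versions of the regularity lemma are designed to supply \cite{afks,LS,RS}. For instance, given any positive function $f$, one can change a small fraction of the edges of a large graph so that it has an $f(k)$-regular partition of some bounded order $k$. The following two results of \cite{ASS} show that the rate of decrease matters.

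\begin{theorem}{\bf (Alon, Shapira and Stav \cite{ASS})}\label{thm:ass}
If $\epsilon>0$ is fixed, $k$ is large and $\gamma \leq 1/k^2$, then any two $\gamma$-regular partitions of order $k$ of the same graph are $\epsilon$-isomorphic. On the other hand, for infinitely many $k$ there is a graph with two $\gamma$-regular partitions of order $k$, where $\gamma=O((\log k/k)^{1/3})$, which are not $\frac14$-isomorphic.
\end{theorem}

This leaves open where between $k^{-2}$ and $(\log k/k)^{1/3}$ uniqueness breaks down. One might expect the answer to be $k^{-1/2}$. Indeed, the two reduced graphs are always at distance $O(\gamma+1/k)$ in the cut metric of \cite{BCLSV}, while two independent random graphs on $k$ vertices are at cut distance $O(k^{-1/2})$ and are far from isomorphic. So closeness in the cut metric cannot give uniqueness beyond $k^{-1/2}$. Our main result is that uniqueness nevertheless persists all the way up to the example of \cite{ASS}, logarithmic factor included.

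\begin{theorem}\label{thm:threshold}
For every $0<\epsilon<1/4$ there are $c_\epsilon,C_\epsilon>0$ such that the following holds for all large enough $k$. If $\gamma \leq c_\epsilon(\log k/k)^{1/3}$, then any two $\gamma$-regular partitions of order $k$ of the same graph are $\epsilon$-isomorphic. If $C_\epsilon(\log k/k)^{1/3} \leq \gamma \leq 1$, then some graph has two $\gamma$-regular partitions of order $k$ which are not $\epsilon$-isomorphic.
\end{theorem}

We can in fact say how fast the two partitions approach each other once $\gamma$ drops below the threshold. Define the {\em edit distance} between $\cU$ and $\cV$ by
$$
\delta(\cU,\cV)=\min_{\sigma}\ \binom k2^{-1}\sum_{i<j}\left|d(U_i,U_j)-d(V_{\sigma(i)},V_{\sigma(j)})\right|\;,
$$
where $\sigma$ ranges over the permutations of $[k]$. Throughout the paper we set
\begin{equation}\label{eq:tau}
\tau=\sqrt{\gamma^3k/\log k}\;.
\end{equation}

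\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $k_0$ such that the following holds whenever $k \geq k_0$ and $k^{-3/8} \leq \gamma \leq 1$.
\begin{enumerate}
\item Any two $\gamma$-regular partitions $\cU,\cV$ of order $k$ of the same graph satisfy $\delta(\cU,\cV) \leq C\tau$.
\item There is a graph with two $\gamma$-regular partitions $\cU,\cV$ of order $k$ such that
$$|d(U_i,U_j)-d(V_a,V_b)| \geq \min\{1/4,\tau/48\}$$
for all $i \neq j$ and $a \neq b$. In particular, $\delta(\cU,\cV) \geq \min\{1/4,\tau/48\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:threshold} follows with $c_\epsilon=(\epsilon^2/C)^{2/3}$ and $C_\epsilon=(50\epsilon)^{2/3}$. For its first assertion we may increase $\gamma$ to $c_\epsilon(\log k/k)^{1/3}$, which exceeds $k^{-3/8}$ for large $k$. Then $\delta(\cU,\cV) \leq \epsilon^2$, and Markov's inequality applies. For the second assertion we have $\tau/48>\epsilon$.

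The new part of Theorem \ref{thm:main} is the first item; the second is a rescaled version of the example of \cite{ASS}. We have not optimized the exponent $3/8$, and we do not determine the order of the edit distance for smaller $\gamma$, where the theorem only gives $\delta(\cU,\cV)=O(k^{-1/16})$.

The proof of the first item gives more than a good permutation. It shows that a typical pair of {\em vertices} is assigned nearly the same density by both partitions. In this form, which is Lemma \ref{lem:general}, the result also covers partitions with different numbers of clusters, clusters of unequal sizes, and a small constant fraction of irregular pairs.

\paragraph{Organization:}
Section \ref{sec:construct} contains the construction proving the second item of Theorem \ref{thm:main}. Section \ref{sec:main} outlines the proof of the first item and reduces it to two key lemmas. Section \ref{sec:prelim} collects the auxiliary facts we need, and the key lemmas are proved in Sections \ref{sec:test} and \ref{sec:structure}.

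\section{A Graph with Two Distant Regular Partitions}\label{sec:construct}

In this section we prove the second item of Theorem \ref{thm:main}. The two partitions will be the rows and the columns of a $k \times k$ grid. Set
$$
\theta=6\sqrt{\log k/(\gamma k)}=6\gamma/\tau\;,
$$
and note that $\theta \leq 1/4$ for large $k$.

\begin{claim}\label{clm:matrix}
There is a symmetric $k \times k$ matrix $M$, with zero diagonal and $\pm1$ entries elsewhere, such that
$|g^TMh| \leq \theta(\sum_a g_a)(\sum_b h_b)$ for all $g,h \in [0,1]^k$ with $\sum_a g_a,\sum_b h_b \geq \gamma k$.
\end{claim}

\begin{proof}
Pick the entries above the diagonal uniformly and independently, and let $s=\lfloor\gamma k\rfloor \geq \gamma k/2$. If $S,T \subseteq [k]$ have size $s$, then $1_S^TM1_T$ is a linear combination of independent signs whose squared coefficients sum to at most $2s^2$. By Hoeffding's inequality, its absolute value exceeds $4s^{3/2}\sqrt{\log k}$ with probability at most $2k^{-4s}$. There are at most $k^{2s}$ choices of $S,T$, so some $M$ satisfies $|1_S^TM1_T| \leq \theta s^2$ for all of them.

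The vector $g/\sum_a g_a$ has entries in $[0,1/s]$ which sum to $1$. Every such vector is a convex combination of the vectors $1_S/s$ with $|S|=s$; see, e.g., \cite[Section 4]{KS}. The same holds for $h$, and the claim follows by bilinearity.
\end{proof}

Set $\lambda=\min\{1/2,\tau/24\}$, so that $\lambda\theta \leq \gamma/4$, and set $\zeta=\min\{\gamma/4,\lambda/8\}$. The vertex set is $[k] \times [k] \times [m]$, where $m$ is large. Let $U_i$ consist of the vertices with first coordinate $i$, and let $V_a$ consist of those with second coordinate $a$. Join each vertex of $V_a$ to each (other) vertex of $V_b$ with probability $\frac12+\lambda M_{ab}$, independently. By Hoeffding's inequality and a union bound, if $m$ is large enough then there is an outcome $G$ in which the density of any two disjoint sets of size at least $\gamma km$ is within $\zeta$ of its expectation.

For $a \neq b$, all pairs in $V_a \times V_b$ have the same edge probability. Hence $(V_a,V_b)$ is $\gamma$-regular and $|d(V_a,V_b)-\frac12| \geq \lambda-\zeta$. Now let $i \neq j$, and let $X \subseteq U_i$ and $Y \subseteq U_j$ have size at least $\gamma km$. Applying Claim \ref{clm:matrix} with $g_a=|X \cap V_a|/m$ and $h_b=|Y \cap V_b|/m$, we get
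$$
\left|d(X,Y)-\tfrac12\right| \leq \lambda\theta+\zeta \leq \gamma/2\;.
$$
So $(U_i,U_j)$ is $\gamma$-regular, and $|d(U_i,U_j)-\frac12| \leq \lambda/4+\zeta$. We conclude that
$$
|d(U_i,U_j)-d(V_a,V_b)| \geq 3\lambda/4-2\zeta \geq \lambda/2=\min\{1/4,\tau/48\}\;,
$$
as required.

\section{Proof Overview, Key Lemmas and Proof of Theorem \ref{thm:main}}\label{sec:main}

We now turn to the first item of Theorem \ref{thm:main}. Given an $n$-element set $\Omega$, we write $\avg$ for the average over $\Omega$ or over $\Omega^2$, and $\mu(S)=|S|/n$ for $S \subseteq \Omega$. The symbols $\E$ and $\Prob$ refer to auxiliary random choices. The norm $\|\cdot\|$ of a vector is the Euclidean one, without normalization, and $\dist$ is the corresponding distance. Constants hidden in $O(\cdot)$ are absolute.

For a partition $\cU$ of $V(G)$, let $G_{\cU}(x,y)$ be the density between the clusters containing $x$ and $y$, or $0$ if they lie in the same cluster. The main task is to bound the average absolute value of the matrix
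$$
D=G_{\cU}-G_{\cV}\;.
$$

\subsection{Overview}

We use two properties of $D$. The first is that, irregular pairs aside, $D$ has average $O(\gamma)$ on every $\gamma n \times \gamma n$ submatrix. This is much stronger than having cut norm $O(\gamma)$. The second is that every row of $D$ is a function of the $\cU$-cluster minus a function of the $\cV$-cluster.

To see where (\ref{eq:tau}) comes from, suppose that each row is constant on the clusters of $\cV$, with entries of size about $t$. Take for the columns a union of $\gamma k$ random clusters. The average of a row over these columns has standard deviation about $t/\sqrt{\gamma k}$. We need only a $\gamma$-fraction of the rows, so we can afford to keep just those that deviate by about $\sqrt{\log(1/\gamma)}$ standard deviations. This yields a submatrix with average about $t\sqrt{\log k/(\gamma k)}$, and so $t=O(\tau)$. Choosing the columns at random and the rows greedily is a classical device in discrepancy theory; see \cite{ES}. The first key lemma is a general form of this computation.

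The difficulty is that $D$ is constant only on the up to $k^2$ intersections $U_i \cap V_a$. Selecting these independently loses a factor of up to $\sqrt k$. Selecting whole clusters may reveal very little, since a row can sum to nearly zero on every cluster. To deal with this we view each vertex of $G$ as an edge of an auxiliary multigraph, joining the two clusters that contain it. A row of $D$ is then the gradient of a function on the nodes, and its sums over the clusters form the Laplacian of this function. So whole clusters detect everything except the contribution of the small eigenvalues of the Laplacian.

The second key lemma shows that a constant fraction of the multigraph splits into components, each having few small eigenvalues. On such a component, the undetected part of $D$ has low rank. A matrix of low rank has strongly correlated columns, and we exploit these correlations by a second application of the first lemma.

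\subsection{The key lemmas}

The next two definitions isolate the two properties of $D$.

\begin{definition}{\bf (Flat matrix)}\label{def:flat}
A matrix $R:\Omega^2 \to [-1,1]$ is {\em $\gamma$-flat} if for all $g:\Omega \to [0,1]$ and $h:\Omega \to [-1,1]$,
$$
\Big|\avg_{x,y}R(x,y)g(x)h(y)\Big| \leq 64\gamma\,(\avg g+\gamma)(\avg|h|+\gamma)\;.
$$
\end{definition}

\begin{definition}{\bf (Additive function)}
Given two partitions $\cU,\cV$ of a set, a real function on this set is {\em additive} if it equals $f_1-f_2$, where $f_1$ is constant on each member of $\cU$ and $f_2$ is constant on each member of $\cV$.
\end{definition}

Let us say that a partition of the $n$ vertices of $G$, into nonempty sets of arbitrary sizes, is {\em $(\gamma,\eta)$-regular} if for all but $\eta n^2$ of the ordered pairs $(x,y)$, the clusters of $x$ and $y$ are distinct and form a $\gamma$-regular pair. We prove the following two claims in Section \ref{sec:prelim}. The second is Pikhurko's comparison of the fractional and integral edit distances \cite{Pik}, in the form we need.

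\begin{claim}\label{clm:flat}
If $\gamma \leq 1/3$ and $\cU,\cV$ are $(\gamma,\eta)$-regular partitions of $G$, then there is a $\gamma$-flat matrix $R$ with $\avg (D-R)^2 \leq 2\eta$.
\end{claim}

\begin{claim}\label{clm:round}
If $\cU$ and $\cV$ each consist of $k \geq 2$ clusters of equal size, then $\delta(\cU,\cV) \leq 6\avg|D|$.
\end{claim}

We can now state the key lemmas. In what follows, ``large'' means larger than an absolute constant.

\begin{lemma}\label{lem:test}
Let $k$ be large, let $k^{-3/8} \leq \gamma \leq k^{-1/4}$, and let $R$ be a $\gamma$-flat matrix on an $n$-element set $\Omega$. Suppose $H \subseteq \Omega$ has size at least $\gamma n$, and $B_1,\ldots,B_L$ are disjoint subsets of $H$, each of size at most $2k^{-19/20}n$. Then for any random functions $\phi_j:B_j \to [-1,1]$,
$$
\avg_x\ \sum_{j=1}^L\E\Big(\sum_{y \in B_j}R(x,y)\phi_j(y)\Big)^2 \leq 2 \cdot 10^9\,\tau^2\,\frac{n|H|}{k}\;.
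$$
\end{lemma}

\begin{lemma}\label{lem:structure}
There are absolute constants $c_1,C_1>0$ such that the following holds for large $k$. Let $H$ be a set of size at least $k$, let $\cU,\cV$ be partitions of $H$ into at most $k$ sets each, and put $\Delta=\lceil |H|/k \rceil$. Then there are a subset $H' \subseteq H$ with $|H'| \geq c_1|H|$, three partitions $\cS_1,\cS_2,\cB$ of $H'$, and a subspace $F_B \subseteq \mathbb R^B$ for each $B \in \cB$, satisfying the following:
\begin{enumerate}
\item The members of $\cS_1$ and $\cS_2$ have size at most $\Delta$, and those of $\cB$ have size at most $k^{1/20}\Delta$.
\item $\sum_{B \in \cB}\dim F_B \leq 8k$.
\item Every additive function $f$ on $H$ satisfies
$$
\sum_{B \in \cB}\dist(f|_B,F_B)^2 \leq \frac{C_1}{\Delta}\sum_{i=1}^2\sum_{S \in \cS_i}\Big(\sum_{y \in S}f(y)\Big)^2\;.
$$
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} via the key lemmas}

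We first derive the more general statement mentioned in the introduction.

\begin{lemma}\label{lem:general}
Let $k$ be large and let $k^{-3/8} \leq \gamma \leq k^{-1/4}$. If $\cU,\cV$ are $(\gamma,\eta)$-regular partitions of $G$, each with at most $k$ clusters, then
$\avg|G_{\cU}-G_{\cV}|=O(\tau+\sqrt\eta)$.
\end{lemma}

\begin{proof}
Let $R$ be given by Claim \ref{clm:flat}. Replace each vertex by $k$ copies, extend $\cU,\cV,D,R$ in the obvious way, and let $\Omega$ be the resulting set and $n$ its size. This changes none of the averages. The matrix $R$ remains $\gamma$-flat, as one sees by averaging $g$ and $h$ over the copies of each vertex. Write $D_x$ and $R_x$ for the rows of $D$ and $R$, and note that each $D_x$ is additive.

Set $\omega=\sqrt{\tau^2+2\eta}$. Since $\gamma^2k \geq k^{1/4}$ and $k$ is large, we have
\begin{equation}\label{eq:gamma}
4\gamma \leq \tau^2\;.
\end{equation}
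We measure the size of column $y$ by $\ell(y)=(\avg_x R(x,y)^2)^{1/2} \leq 1$. For $t>0$ put $H_t=\{y:t<\ell(y) \leq 2t\}$. We will show that
\begin{equation}\label{eq:weak}
t^2\mu(H_t)=O(\omega^2)\;.
\end{equation}
This suffices, since it gives
$$
\avg|R| \leq \avg\ell \leq \omega+\sum_{j \geq 0}2^{j+1}\omega\,\mu(H_{2^j\omega})=O(\omega)\;,
$$
while $\avg|D-R| \leq \sqrt{2\eta} \leq \omega$.

Fix $t$ and write $H=H_t$. We may assume that $H$ is nonempty, so $t<1$. As $H$ contains either all or none of the copies of each vertex, we also have $|H| \geq k$. If $\mu(H)<\gamma$ then (\ref{eq:weak}) follows from (\ref{eq:gamma}), so assume $|H| \geq \gamma n$. Apply Lemma \ref{lem:structure} to the restrictions of $\cU,\cV$ to $H$. We have $|H|/k \leq \Delta \leq 2n/k$, so each of the three partitions $\cS_1,\cS_2,\cB$ meets the size requirement of Lemma \ref{lem:test}.

We first apply Lemma \ref{lem:test} to $\cS_i$, with all the functions $\phi_j$ identically $1$. This gives
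$$
\avg_x\sum_{S \in \cS_i}\Big(\sum_{y \in S}R(x,y)\Big)^2=O(\tau^2n\Delta)\;.
$$
By Cauchy--Schwarz, the same expression with $D-R$ in place of $R$ is at most $\Delta\avg_x\|D_x-R_x\|^2 \leq 2\eta n\Delta$. So with $D$ in place of $R$ it is $O(\omega^2n\Delta)$. The third item of Lemma \ref{lem:structure} now gives $\avg_x\sum_B\dist(D_x|_B,F_B)^2=O(\omega^2n)$. Using $\avg_x\|D_x-R_x\|^2 \leq 2\eta n$ once more, we obtain
\begin{equation}\label{eq:close}
\avg_x\sum_{B \in \cB}\dist(R_x|_B,F_B)^2=O(\omega^2n)\;.
\end{equation}

For $B \in \cB$, let $\Pi_B$ be the orthogonal projection of $\mathbb R^B$ onto $F_B$. Let $M_B$ be the positive semidefinite matrix given by
$$
M_B(y,y')=\avg_x R(x,y)R(x,y')\qquad (y,y' \in B)\;.
$$
Its diagonal entries are $\ell(y)^2>t^2$. By Pythagoras' theorem and (\ref{eq:close}),
$$
\sum_B\tr(\Pi_BM_B)=\avg_x\sum_B\|\Pi_B(R_x|_B)\|^2 \geq c_1t^2|H|-O(\omega^2n)\;.
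$$
If the subtracted term is at least $c_1t^2|H|/2$, then (\ref{eq:weak}) holds. Otherwise, writing $\|\cdot\|_F$ for the Frobenius norm and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:frob}
\frac{c_1^2t^4|H|^2}{4} \leq \Big(\sum_B\dim F_B\Big)\Big(\sum_B\|M_B\|_F^2\Big) \leq 8k\sum_B\|M_B\|_F^2\;.
\end{equation}

To bound the right hand side we use Gaussian sign rounding, as in \cite{GW,AN}. Let $\phi_B \in \{\pm1\}^B$ be the vector of signs of a centered Gaussian vector with covariance $M_B$. The signs of two jointly Gaussian centered variables with correlation $u$ have correlation $\frac2\pi\arcsin u$. Since $u\arcsin u \geq u^2$ on $[-1,1]$ and $\ell \leq 2t$ on $H$, we have
$$
\avg_x\E\Big(\sum_{y \in B}R(x,y)\phi_B(y)\Big)^2
=\frac2\pi\sum_{y,y' \in B}M_B(y,y')\arcsin\frac{M_B(y,y')}{\ell(y)\ell(y')}
\geq \frac{\|M_B\|_F^2}{2\pi t^2}\;.
$$
Lemma \ref{lem:test}, applied to $\cB$, therefore gives $\sum_B\|M_B\|_F^2=O(t^2\tau^2n|H|/k)$. Substituting this in (\ref{eq:frob}) yields $t^2|H|=O(\tau^2n)$, which proves (\ref{eq:weak}).
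\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second item was proved in Section \ref{sec:construct}. For the first we may assume that $\gamma \leq k^{-1/4}$, since otherwise $\tau \geq 1$. A $\gamma$-regular partition of order $k$ is $(\gamma,\eta)$-regular with $\eta=\gamma+1/k$, and $\eta \leq 2\gamma \leq \tau^2$ by (\ref{eq:gamma}). Lemma \ref{lem:general} gives $\avg|D|=O(\tau)$, and Claim \ref{clm:round} completes the proof.
\end{proof}

\section{Some Preliminary Lemmas}\label{sec:prelim}

We first prove the two claims of Section \ref{sec:main}. We then establish one auxiliary fact for each of the key lemmas.

\begin{proof}[Proof of Claim \ref{clm:flat}]
Let $X$ be a cluster and let $S \subseteq X$. We can write $1_S=1_{S_1}-1_{S_2}$, where each of $S_1,S_2 \subseteq X$ is either empty or of size at least $\gamma|X|$, and $|S_1|+|S_2| \leq |S|+4\gamma|X|$. This is trivial unless $1 \leq |S|<\gamma|X|$. In that case, take $S_2 \subseteq X \setminus S$ of size $\lceil\gamma|X|\rceil \leq 2\gamma|X|$, and take $S_1=S \cup S_2$.

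Let $W$ be the adjacency matrix of $G$. It follows that if $(X,Y)$ is $\gamma$-regular, then {\em all} $S \subseteq X$ and $T \subseteq Y$ satisfy
\begin{equation}\label{eq:pair}
\Big|\sum_{x \in S,\,y \in T}\big(W(x,y)-d(X,Y)\big)\Big| \leq \gamma(|S|+4\gamma|X|)(|T|+4\gamma|Y|)\;.
\end{equation}
Let $R_{\cU}$ equal $W-G_{\cU}$ on the $\gamma$-regular pairs of distinct clusters of $\cU$, and $0$ elsewhere. Summing (\ref{eq:pair}) over these pairs, we get that for all $S,T \subseteq V(G)$,
$$
\Big|\avg_{x,y}R_{\cU}(x,y)1_S(x)1_T(y)\Big| \leq \gamma(\mu(S)+4\gamma)(\mu(T)+4\gamma)\;.
$$
Given $g,h$ as in Definition \ref{def:flat}, write $g=\int_0^11_{\{g>u\}}\,du$ and $h=\int_0^1(1_{\{h>u\}}-1_{\{h<-u\}})\,du$. Then
$$
\Big|\avg_{x,y}R_{\cU}(x,y)g(x)h(y)\Big| \leq \gamma(\avg g+4\gamma)(\avg|h|+8\gamma) \leq 32\gamma(\avg g+\gamma)(\avg|h|+\gamma)\;.
$$

Define $R_{\cV}$ in the same way and set $R=R_{\cV}-R_{\cU}$. At each $(x,y)$ the matrix $R$ agrees with one of $D$, $W-G_{\cV}$, $G_{\cU}-W$ and $0$. In all four cases $|R| \leq 1$ and $|D-R| \leq 1$, and the first case occurs for all but $2\eta n^2$ pairs. So $R$ is $\gamma$-flat and $\avg(D-R)^2 \leq 2\eta$.
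\end{proof}

\begin{proof}[Proof of Claim \ref{clm:round}]
Let $A$ and $B$ be the $k \times k$ density matrices of $\cU$ and $\cV$, with zero diagonals. For permutations $\sigma,\pi$ let $B^{\sigma,\pi}$ be the matrix with entries $B_{\sigma(i)\pi(j)}$, and write $|\cdot|_1$ for the average absolute value of the entries of a matrix.

The matrix with entries $|U_i \cap V_a|/|U_i|$ is doubly stochastic. By Birkhoff's theorem there is a random permutation $\sigma$ with $\Prob[\sigma(i)=a]=|U_i \cap V_a|/|U_i|$ for all $i,a$. If $\pi,\rho$ are independent copies of $\sigma$, then $\E|A-B^{\sigma,\pi}|_1=\avg|D|$. Permuting rows does not change $|\cdot|_1$, so $|B^{\sigma,\pi}-B^{\sigma,\sigma}|_1=|B^{\rho,\pi}-B^{\rho,\sigma}|_1$. Hence
$$
|A-B^{\sigma,\sigma}|_1 \leq |A-B^{\sigma,\pi}|_1+|A-B^{\rho,\pi}|_1+|A-B^{\rho,\sigma}|_1\;.
$$
The right hand side has expectation $3\avg|D|$, and $\delta(\cU,\cV) \leq \frac{k}{k-1}|A-B^{\sigma,\sigma}|_1$ for every $\sigma$.
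\end{proof}

The following standard lower bound on large deviations is the source of the factor $\log k$.

\begin{lemma}\label{lem:tail}
Let $Y_1,\ldots,Y_L$ be independent symmetric random variables with $|Y_j| \leq \beta$, whose variances sum to at least $\sigma^2>0$. If $q$ is a positive integer and $\beta^2 \leq \sigma^2/2q$, then
$$
\Prob\Big[\sum_jY_j \geq \sigma\sqrt q/3\Big] \geq 32^{-q}\;.
$$
\end{lemma}

\begin{proof}
Put $a=\sigma/\sqrt{2q}$. Each $Y_j$ has variance at most $a^2$, so we can greedily form $q$ disjoint groups of variables, each of total variance between $a^2$ and $2a^2$. If $Z$ is the sum of a group and $v$ is its variance, then $\E Z^4 \leq 3v^2+\beta^2v \leq 4v^2$. The Paley--Zygmund inequality gives $\Prob[Z^2 \geq v/4] \geq 9/64$, so by symmetry $\Prob[Z \geq a/2] \geq 1/16$. The variables outside the groups have a nonnegative sum with probability at least $1/2$. Hence, with probability at least $16^{-q}/2 \geq 32^{-q}$, the total is at least $qa/2 \geq \sigma\sqrt q/3$.
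\end{proof}

The next lemma says that a graph with no small dense sets has few large eigenvalues. This principle, and its proof by traces of powers, are due to Arora, Barak and Steurer \cite{ABS}. We prove the variant we need.

\begin{lemma}\label{lem:spectral}
Let $0<\lambda \leq 1/2$, $N \geq 2$ and $1 \leq s \leq N$. Let $Q$ be a loopless multigraph with $K$ nodes and maximum degree at most $\Delta$, in which every set $S$ of at most $s$ nodes spans at most $\frac18\lambda^{100}\Delta|S|$ edges. Then the adjacency matrix of $Q$ has at most $49\lambda^{-2}N^{1/50}K/s$ eigenvalues larger than $\lambda\Delta$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix divided by $\Delta$. Note that $A$ increases neither the $\ell_1$-norm nor the Euclidean norm of a vector. Put $\rho=\lambda^{50}$.

We first show that if $|S| \leq s$, then the principal submatrix $A_S$ has operator norm at most $\rho$. Every nonempty subset of $S$ induces a multigraph with a node of degree at most $\rho^2\Delta/4$. So we can orient the edges inside $S$ with all out-degrees at most $\rho^2\Delta/4$. This gives $A_S=P+P^T$, where $P$ is nonnegative, with row sums at most $\rho^2/4$ and column sums at most $1$. By Cauchy--Schwarz, $P$ has operator norm at most $\rho/2$, as needed.

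For a vector $v$ of $\ell_1$-norm at most $1$, let $\bar v$ be obtained by replacing with $0$ all entries of absolute value at most $2/s$. Then $\bar v$ has at most $s/2$ nonzero entries, and $\|v-\bar v\| \leq \sqrt{2/s}$. Put $w=A\bar v$, which also has $\ell_1$-norm at most $1$. Applying the previous paragraph to the union of the supports of $\bar v$ and $\bar w$, we get $\|\bar w\| \leq \rho\|v\|$. Therefore
$$
\|Av\| \leq \|A(v-\bar v)\|+\|w-\bar w\|+\|\bar w\| \leq \rho\|v\|+3/\sqrt s\;.
$$
Let $t$ be the least integer with $\rho^t \leq N^{-1/2}$. Iterating the last inequality, every standard basis vector $e$ satisfies $\|A^te\| \leq \rho^t+6/\sqrt s \leq 7/\sqrt s$. Hence $\tr(A^{2t}) \leq 49K/s$. By the minimality of $t$, each eigenvalue of $A$ larger than $\lambda$ contributes at least $\lambda^{2t} \geq \lambda^2N^{-1/50}$ to this trace, and the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lem:test}}\label{sec:test}

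We may assume that $\phi_1,\ldots,\phi_L$ are independent, since the statement involves only their individual distributions. Put $\beta=2k^{-19/20}$. As $\gamma^{5/2} \geq k^{-15/16}$ and $k$ is large,
\begin{equation}\label{eq:beta}
\beta \leq \gamma^{5/2}/\log k\;.
\end{equation}
Define
$$
a_j(x)=\frac1n\sum_{y \in B_j}R(x,y)\phi_j(y)\;,\qquad v(x)=\sum_j\E\,a_j(x)^2\;,\qquad v_0=\frac{10^9\gamma^3\mu(H)}{\log k}\;.
$$
In this notation the lemma asserts that $\avg v \leq 2v_0$. We assume the contrary and show that $R$ is not $\gamma$-flat.

Call a row $x$ {\em active} if $v(x) \geq v_0$. Since $|a_j(x)| \leq \mu(B_j) \leq \beta$, every row satisfies $v(x) \leq \beta\mu(H)$. So by our assumption and (\ref{eq:beta}), the fraction of active rows is at least
\begin{equation}\label{eq:active}
\frac{v_0}{\beta\mu(H)} \geq \sqrt\gamma\;.
\end{equation}

We next choose the columns. Put $p=\gamma/\mu(H) \leq 1$. Let $\xi_1,\ldots,\xi_L$ be independent of each other and of the $\phi_j$, each equal to $1$ with probability $p/2$, to $-1$ with probability $p/2$, and to $0$ otherwise. Let $h:\Omega \to [-1,1]$ equal $\xi_j\phi_j$ on $B_j$ and $0$ outside these sets. We have $\avg|h| \leq \sum_j|\xi_j|\mu(B_j)$, and this sum has mean at most $\gamma$ and variance at most $\beta\gamma$. By Chebyshev's inequality and (\ref{eq:beta}),
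\begin{equation}\label{eq:cheb}
\Prob[\avg|h|>2\gamma] \leq \beta/\gamma \leq \gamma/2\;.
\end{equation}

To choose the rows, set
$$
Z(x)=\avg_yR(x,y)h(y)=\sum_j\xi_ja_j(x)\;,\qquad S=\{x:Z(x) \geq 1000\gamma^2\}\;.
$$
Fix an active row $x$. The summands $\xi_ja_j(x)$ are independent, symmetric and bounded by $\beta$. Their variances sum to $pv(x) \geq \sigma^2$, where $\sigma^2=10^9\gamma^4/\log k$. Let $q=\lfloor\frac1{10}\log(1/\gamma)\rfloor$. Our assumptions on $\gamma$ and $k$ give $\frac1{50}\log k \leq q \leq \log k$. Hence $\beta^2 \leq \sigma^2/2q$ by (\ref{eq:beta}), and $\sigma\sqrt q/3 \geq 1000\gamma^2$. Lemma \ref{lem:tail} now gives
$$
\Prob[x \in S] \geq 32^{-q} \geq \sqrt\gamma\;.
$$

Together with (\ref{eq:active}), this shows that $\E\,\mu(S) \geq \gamma$. By (\ref{eq:cheb}), there is therefore an outcome in which $\mu(S) \geq \gamma/2$ and $\avg|h| \leq 2\gamma$. For this outcome, Definition \ref{def:flat} with $g=1_S$ gives
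$$
1000\gamma^2\mu(S) \leq \avg_x 1_S(x)Z(x) \leq 64\gamma \cdot 3\mu(S) \cdot 3\gamma=576\gamma^2\mu(S)\;,
$$
a contradiction. \qed

\section{Proof of Lemma \ref{lem:structure}}\label{sec:structure}

We translate the lemma into a statement about a multigraph, pass to a subgraph whose components have few large adjacency eigenvalues, and then read off the required partitions and subspaces.

\subsection{The multigraph of intersections}

Cut each member of $\cU$ into as few sets of size at most $\Delta$ as possible. This produces at most $|H|/\Delta+k \leq 2k$ sets, which we call {\em left nodes}. Doing the same with $\cV$ produces at most $2k$ {\em right nodes}. Add isolated nodes so that the total number of nodes is $N=4k$. Regard each $y \in H$ as an edge joining the left node and the right node that contain it.

We obtain a bipartite multigraph $\Gamma$ with maximum degree at most $\Delta$. Since $|H|/k \leq \Delta \leq 2|H|/k$, its number of edges satisfies
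\begin{equation}\label{eq:edges}
N\Delta/8 \leq |H| \leq N\Delta/4\;.
\end{equation}
For a function $z$ on the nodes and an edge $y$ with left end $u$ and right end $v$, put $\nabla z(y)=z(u)-z(v)$. Every additive function on $H$ has the form $\nabla z$.

\subsection{Choosing $H'$}

Set $\alpha_0=1/8$, and for $i \geq 0$ define
$$
\lambda_i=\alpha_i/8\;,\qquad \kappa_i=\lambda_i^{100}/8\;,\qquad \alpha_{i+1}=\kappa_i\alpha_i/4\;,\qquad s_i=N^{1-i/50}\;.
$$
We only use indices up to $50$, so $\alpha_i,\lambda_i,\kappa_i$ are absolute constants. Call an index $i$ {\em good} if there are disjoint sets of nodes, each of size at most $s_i$, such that the total number of edges lying inside these sets is at least $\alpha_iN\Delta$. The index $0$ is good by (\ref{eq:edges}). The index $50$ is not, since a single node spans no edges. Fix $i<50$ such that $i$ is good and $i+1$ is not, and write $\lambda=\lambda_i$.

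Keep only the edges lying inside the sets which witness that $i$ is good. At least $\alpha_iN\Delta$ edges remain, and every component has at most $s_i$ nodes. We now clean this multigraph in two stages.

First, as long as some set $S$ of at most $s_{i+1}$ nodes spans more than $\kappa_i\Delta|S|$ edges, delete the nodes of $S$. The deleted sets are disjoint and $i+1$ is not good, so fewer than $\alpha_{i+1}N\Delta$ edges lie inside them. Hence we delete at most $\alpha_{i+1}N/\kappa_i=\alpha_iN/4$ nodes, and lose at most $\alpha_iN\Delta/4$ edges.

Second, as long as some node has degree less than $2\lambda\Delta=\alpha_i\Delta/4$, delete it. This also loses at most $\alpha_iN\Delta/4$ edges.

Let $\Gamma'$ be the resulting multigraph and let $H'$ be its edge set. By (\ref{eq:edges}) we have $|H'| \geq \alpha_iN\Delta/2 \geq \alpha_{50}|H|$, so we can take $c_1=\alpha_{50}$. Each component of $\Gamma'$ satisfies the assumptions of Lemma \ref{lem:spectral} with $s=s_{i+1}$ and $K \leq s_i$. So for large $k$, the number of its adjacency eigenvalues larger than $\lambda\Delta$ is at most
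\begin{equation}\label{eq:r}
49\lambda^{-2}N^{1/25} \leq r\;,\qquad\text{where } r=\lfloor k^{1/20}\rfloor\;.
\end{equation}

\subsection{The partitions and the subspaces}

Let $\cS_1$ partition the edges of $\Gamma'$ according to their left ends, and let $\cS_2$ partition them according to their right ends. To define $\cB$, take each component $Q$ of $\Gamma'$, with $|Q|$ nodes and $e(Q)$ edges, and cut its edge set arbitrarily into $\lceil e(Q)/r\Delta\rceil$ sets of size at most $r\Delta$. The first item of the lemma clearly holds.

Let $L_Q$ be the Laplacian of $Q$, that is, its diagonal matrix of degrees minus its adjacency matrix. All degrees in $Q$ are at least $2\lambda\Delta$. So by (\ref{eq:r}) and the Courant--Fischer theorem, $L_Q$ has at most $r$ eigenvalues smaller than $\lambda\Delta$. Let $Z_Q$ be the span of the corresponding eigenvectors, so that $\dim Z_Q \leq \min\{r,|Q|\}$. For each $B \in \cB$ contained in $Q$, define
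$$
F_B=\{(\nabla z)|_B : z \in Z_Q\}\;.
$$
Since $e(Q) \leq \Delta|Q|$, we have
$$
\sum_{B \subseteq Q}\dim F_B \leq \Big(\frac{e(Q)}{r\Delta}+1\Big)\min\{r,|Q|\} \leq 2|Q|\;.
$$
Summing over the components gives at most $2N=8k$, which is the second item.

For the third item, let $f$ be additive and fix a component $Q$. On the edges of $Q$ we have $f=\nabla z$ for some function $z$ on the nodes of $Q$. Write $z=z'+z''$, with $z' \in Z_Q$ and $z''$ orthogonal to $Z_Q$. Then $z''$ is a combination of eigenvectors of $L_Q$ with eigenvalues at least $\lambda\Delta$, and $L_Qz'$ is orthogonal to $L_Qz''$. Therefore
$$
\sum_{B \subseteq Q}\dist(f|_B,F_B)^2 \leq \|\nabla z''\|^2=(z'')^TL_Qz'' \leq \frac{\|L_Qz''\|^2}{\lambda\Delta} \leq \frac{\|L_Qz\|^2}{\lambda\Delta}\;.
$$
Finally, the entry of $L_Qz$ at a left node is the sum of $f$ over the edges of $\Gamma'$ at that node, and at a right node it is minus this sum. Summing over the components, we obtain
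$$
\sum_{B \in \cB}\dist(f|_B,F_B)^2 \leq \frac1{\lambda\Delta}\sum_{j=1}^2\sum_{S \in \cS_j}\Big(\sum_{y \in S}f(y)\Big)^2\;.
$$
This gives the third item with $C_1=1/\lambda_{50}$, and completes the proof. \qed

\end{document}
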